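\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ham}{\Ham(S^2,\omega)}
\newcommand{\hamm}{\Ham(M,\omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[The injectivity radius for surfaces]{On the Hofer injectivity radius of surfaces, without Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev proved that the loops in $\ham$ of positive Hofer length less than $c\le\area(S^2)/2$ form a contractible space, and that for surfaces of positive genus no bound on $c$ is needed. We give an elementary proof of this result and of its sharp form for contractible loops. The theory of pseudoholomorphic curves is replaced by one homogeneous equation for maps into $\C^2$, which we solve using the maximum principle and Borsuk's antipodal theorem.
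\end{abstract}
\maketitle

\section{Introduction}

Hofer's metric has no exponential map, so its injectivity radius has to be given a topological meaning. Lalonde and Savelyev \cite{LS} did this in terms of the contractibility of small balls, and conjectured that the radius is positive. For surfaces, Savelyev \cite{Sav} established a loop space form of the conjecture, with the sharp constant. In this note we reprove his theorem with classical tools.

Savelyev turns a loop into a fibration over the sphere, foliates it by pseudoholomorphic sections, and deforms the coupling form linearly to the flat form of the foliation. We keep this outline. Its deep step is the foliation, which rests on Gromov compactness, the invariance of the count of sections, automatic transversality and positivity of intersections. He also quotes a length bound obtained from the Seidel morphism. We use none of these results.

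The new ingredient is to write the equation for a section in homogeneous coordinates. It then has linear growth, so compactness is just the Arzel\`a--Ascoli theorem. The length hypothesis is used once, in a maximum principle. After that Borsuk's theorem produces the sections, and a $2\times2$ determinant shows that they foliate. The rest of the argument also becomes shorter: normalizing the foliation at one fiber gives the exact estimate \eqref{eq:short}, which takes care of families of loops at once.

Several ideas are borrowed. In positive genus our construction of sections amounts to Chirka's treatment of the scalar equation $\bar\partial u=v(z,u)$, applied on the universal cover; see \cite{CR} and the exposition \cite{GJW}. Sukhov and Tumanov \cite{ST} proved non-squeezing by a fixed point method in the same spirit. Lifting Hamiltonian problems from $\mathbb{CP}^n$ to $\C^{n+1}$ goes back at least to Fortune \cite{For}, and trading bubbles for zeros of the lift is familiar from quasi-maps \cite{Giv}. Lemma \ref{lem:length} is a form of an inequality of Polterovich \cite{Pol98}; we include its proof.

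\subsection{Statements}
Let $(M,\omega)$ be a closed connected surface with an area form. Our sign convention is $\omega(X_H,\cdot)=-dH$, and a Hamiltonian is \emph{normalized} if it has mean zero on $M$. We write $\Omega\hamm$ for the space of smooth loops based at $\id$, with the $C^\infty$ topology. If $\gamma$ is generated by the normalized Hamiltonian $H_t$, then
\[
L^+(\gamma)=\int_0^1\max_M H_t\,dt .
\]
This functional is invariant under monotone reparametrization and subadditive under pointwise products. It is positive except at the constant loop.

\begin{notation}
$\Omega^c\hamm$ is the set of loops with $L^+<c$, and $\Omega^{c,cont}\hamm$ consists of those that are contractible in $\hamm$. We put $\hbar=\area(S^2,\omega)$.
\end{notation}

\begin{definition}
$\injrad_{\Omega,+}(M)$ is the supremum of those $c$ for which $\Omega^{c'}\hamm$ is contractible whenever $0<c'\le c$.
\end{definition}

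\begin{theorem}[Savelyev]\label{thm:injrad}
We have $\injrad_{\Omega,+}(S^2)=\hbar/2$, and $\injrad_{\Omega,+}(M)=\infty$ if $M$ has positive genus.
\end{theorem}

As in \cite{Sav}, this comes from a statement about contractible loops.

\begin{theorem}[Savelyev]\label{thm:main}
The space $\Omega^{c,cont}\hamm$ is contractible for $0<c\le\hbar$ if $M=S^2$, and for all $c>0$ if $M$ has positive genus.
\end{theorem}

To deduce Theorem \ref{thm:injrad} we need two classical facts, which follow from \cite{EE,Sm} and Moser's theorem: $\pi_1\hamm=0$ in positive genus, and $SO(3)\to\ham$ is a homotopy equivalence for the round area form. The first fact settles the case of positive genus.

For $n\in S^2$ let $g_n(t)$ be the rotation through $2\pi t$ about $n$. The loop $g_n$ generates $\pi_1\ham=\mathbb Z/2$ and has $L^+(g_n)=\hbar/2$. So $\Omega^c\ham$ is disconnected for $c>\hbar/2$. It remains to see that a loop $\gamma$ with $L^+(\gamma)<\hbar/2$ is contractible. This is well known, but it also follows from Theorem \ref{thm:main}. If $\gamma$ were not contractible, the products $\gamma g_n$ would form a sphere in $\Omega^{\hbar,cont}\ham$, which is null-homotopic. Multiplying by $\gamma^{-1}$, the sphere $n\mapsto g_n$ would be null-homotopic in $\Omega\ham$. This is impossible, because the map $S^2\times S^1\to SO(3)$, $(n,t)\mapsto g_n(t)$, has degree $\pm2$.

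\section{Proof of Theorem \ref{thm:main}}

Write $z=t+is$ for the coordinate on $\C$, and put $\PP=\C\cup\{\infty\}$ and $Q=[\frac13,\frac23]^2\subset\C$. Fix a complex structure $i$ on $M$ inducing the orientation of $\omega$.

\subsection{Curvature and length}
Let $\Theta$ be a closed $2$-form on $\C\times M$ that is positive on the fibers $\{z\}\times M$. The $\Theta$-orthogonal complements of the fibers form a connection. Write $\partial_t+a_0$ and $\partial_s+b_0$ for the horizontal lifts of the coordinate fields, and call $R_\Theta=\Theta(\partial_t+a_0,\partial_s+b_0)$ the \emph{curvature}. For all vertical vectors $a,b$,
\begin{equation}\label{eq:split}
\Theta(\partial_t+a,\partial_s+b)=R_\Theta+\Theta(a-a_0,b-b_0).
\end{equation}

\begin{lemma}\label{lem:length}
Suppose that $\Theta=\omega$ outside a compact subset of $(0,1)^2\times M$, that $\int\Theta^2=0$, and that $R_\Theta\ge-\tau$ for a continuous function $\tau(z)$. Let $h(t)$ be parallel transport along the segment from $t$ to $t+i$. Then $h\in\Omega\hamm$ and $L^+(h)\le\int_{[0,1]^2}\tau$.
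\end{lemma}

\begin{proof}
Let $\Xi(t,s,p)$ be the result of transporting $(t,0,p)$ along this segment to height $s$. By \eqref{eq:split}, $\iota_{\partial_s}\Xi^*\Theta=-(R_\Theta\circ\Xi)\,dt$. Since $\Xi^*\Theta=\omega$ near $s=0$, Cartan's formula gives
\[
\Xi^*\Theta=\omega+dK\wedge dt,\qquad K(t,s,p)=-\int_0^sR_\Theta(\Xi(t,s',p))\,ds'.
\]
Near $s=1$ the left side is the pullback of $\omega$ by $(t,s,p)\mapsto h(t)(p)$. So $h$ is generated by the Hamiltonian $K(t,1,\cdot)\circ h(t)^{-1}$, which is at most $\int_0^1\tau\,ds$. Squaring the displayed identity and integrating gives $\int_0^1\!\int_MK(t,1,\cdot)\,\omega\,dt=0$. Hence normalizing this Hamiltonian does not change the time integral of its maximum. Finally, $h(t)=\id$ near $t=0$ and $t=1$.
\end{proof}

\subsection{The connection of a contractible loop}
A \emph{filling} of a loop $\gamma$ is a smooth map $\Gamma:\C\to\hamm$ such that $\Gamma_z=\id$ if $s\le\frac13$ or $t\notin[\frac13,\frac23]$, and $\Gamma_z=\gamma(t)$ if $s\ge\frac12$ and $t\in[0,1]$. Fix a smooth non-increasing function $\beta(s)$, equal to $1$ for $s\le\frac12$ and to $0$ for $s\ge\frac23$. Define normalized Hamiltonians $F,G$, supported over $Q$, and forms $A,\Theta_0$ by
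\begin{gather*}
X_F=\beta(s)\,\partial_t\Gamma\circ\Gamma^{-1},\qquad X_G=\partial_s\Gamma\circ\Gamma^{-1},\\
A=F\,dt+G\,ds,\qquad \Theta_0=\omega-dA .
\end{gather*}
The horizontal lifts for $\Theta_0$ are $\partial_t+X_F$ and $\partial_s+X_G$, so the loop $h$ of Lemma \ref{lem:length} is $\gamma$. The curvature is $\partial_sF-\partial_tG-\omega(X_F,X_G)$. Up to sign, this is the normalized Hamiltonian of the commutator of the two lifts. It vanishes for $s\le\frac12$, where both lifts are tangent to the graphs of the maps $z\mapsto\Gamma_z(p)$. For $s\ge\frac12$ it equals $\beta'(s)H_t$, where $H$ is the normalized Hamiltonian of $\gamma$, extended by zero outside $[0,1]$. Thus
\begin{equation}\label{eq:tau}
R_{\Theta_0}\ge-\tau,\qquad \tau(z):=|\beta'(s)|\max_MH_t,\qquad \int_\C\tau=L^+(\gamma),
\end{equation}
and $\tau$ is supported in $Q$.

Put $V=X_F+iX_G$. If the horizontal lifts for a form $\Theta$ satisfy $a_0+ib_0=V$, as they do for $\Theta_0$, then
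\begin{equation}\label{eq:positive}
\Theta(\partial_t+a,\partial_s+b)\ge R_\Theta\qquad\text{whenever } a+ib=V.
\end{equation}
Indeed $b-b_0=i(a-a_0)$, so the last term of \eqref{eq:split} is nonnegative.

The following is proved in Section \ref{sec:CR}.

\begin{proposition}\label{prop:foliation}
Suppose that $M$ has positive genus, or that $M=S^2$ and $L^+(\gamma)<\hbar$. Then there is a smooth family of diffeomorphisms $\psi_z$ of $M$, $z\in\PP$, with $\psi_\infty=\id$, such that each map $u(z)=\psi_z(p)$ satisfies
\begin{equation}\label{eq:CR}
\partial_tu+i\,\partial_su=V(z,u).
\end{equation}
The family depends continuously on $\Gamma$ in the $C^\infty$ topology.
\end{proposition}

\subsection{Shortening}
Let $\Theta_1$ be the pullback of $\omega$ by the map $\PP\times M\to M$, $(z,p)\mapsto\psi_z^{-1}(p)$. Its kernel is tangent to the graphs of the maps $z\mapsto\psi_z(p)$. So $R_{\Theta_1}=0$, and by \eqref{eq:CR} the inequality \eqref{eq:positive} applies to $\Theta_1$. Set
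\[
\Theta_r=(1-r)\Theta_0+r\Theta_1,\qquad 0\le r\le1 .
\]
These forms on $\PP\times M$ are closed, positive on the fibers, and equal to $\omega$ on the fiber over $\infty$. The K\"unneth formula and $\Theta_1^2=0$ give $[\Theta_1]=[\omega]=[\Theta_0]$, so $\int\Theta_r^2=0$. If $\partial_s+b$ is $\Theta_r$-horizontal and $a=V-ib$, then \eqref{eq:split}--\eqref{eq:positive} give
\begin{equation}\label{eq:curv}
R_{\Theta_r}=\Theta_r(\partial_t+a,\partial_s+b)\ge(1-r)R_{\Theta_0}+rR_{\Theta_1}\ge-(1-r)\tau .
\end{equation}

Fix an open disc $B\supset Q$ with closure in $(0,1)^2$. Fix also a smooth map $\sigma:\C\to\PP$ that is the identity on $Q$, takes $B$ diffeomorphically onto $\C$, and sends everything else to $\infty$. Pulling back by $\sigma$ multiplies curvature by a nonnegative Jacobian. So $\sigma^*\Theta_r$ still satisfies the bound \eqref{eq:curv}, and it equals $\omega$ outside $\overline B\times M$. Moreover $\sigma^*\Theta_0=\Theta_0$. Lemma \ref{lem:length} now gives loops $\gamma^r$, depending continuously on $(\Gamma,r)$, with
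\begin{equation}\label{eq:short}
\gamma^0=\gamma,\qquad L^+(\gamma^r)\le(1-r)L^+(\gamma).
\end{equation}
In particular $\gamma^1$ is constant. If $\gamma$ is constant then so is every $\gamma^r$, whatever the filling.

\subsection{Conclusion}
Fix a smooth non-decreasing function $\rho$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac12,\infty)$. Linear interpolation of the parameter deforms any loop $\gamma$ to $\gamma\circ\rho$ without changing $L^+$. If $f:[0,1]^k\to\Omega\hamm$ is smooth and $f(0)$ is the constant loop, then
\[
\Gamma^y_{t+is}=f(\rho(s)y)(\rho(t))
\]
is a filling of $f(y)\circ\rho$ that depends continuously on $y\in[0,1]^k$.

First let $f$ be a smooth path from the constant loop to a given $\gamma\in\Omega^{c,cont}\hamm$, and take $y=1$. Then \eqref{eq:short} contracts $\gamma$ through loops no longer than itself, so $\Omega^{c,cont}\hamm$ is connected. Next, represent an element of $\pi_k\Omega^{c,cont}\hamm$, $k\ge1$, by a smooth map $f$ sending the boundary of the cube to the constant loop. By \eqref{eq:short}, the loops $(f(y)\circ\rho)^r$ form a null-homotopy in $\Omega^{c,cont}\hamm$ that is fixed on the boundary.

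So all homotopy groups vanish. Our space is open in a metrizable Fr\'echet manifold, and such a space is contractible if it is weakly contractible \cite{Pal}. \qed

\section{A homogeneous Cauchy--Riemann equation}\label{sec:CR}

We now prove Proposition \ref{prop:foliation}. Put $D=\partial_t+i\partial_s$, acting on distributions. For bounded $f$ supported in $Q$, let $Tf=\frac1{2\pi z}*f$ be the Cauchy transform. We use the following standard facts.
\begin{itemize}
\item $DTf=f$, the function $Tf$ is holomorphic on $\PP\setminus Q$ and vanishes at $\infty$, and $\|Tf\|_{C^{1/2}(\PP)}\le C\|f\|_\infty$ \cite[Ch.~I]{Vek}. As $T$ commutes with differentiation, it is a compact operator from $C^k$ functions supported in $Q$ to $C^k(\PP)$, for each $k\ge0$.
\item A continuous solution of $DU=N(z,U)$ is smooth wherever $N$ is smooth near its graph. This is the usual bootstrap with the H\"older estimates for $T$.
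\item (Borsuk's theorem \cite[Theorem 8.3]{Dei}.) Let $\mathcal K$ be a continuous odd self-map of a Banach space, compact on bounded sets, with no fixed point on the unit sphere. Then the image of $\id-\mathcal K$ contains a neighborhood of $0$.
\end{itemize}
The product and chain rules below hold, by mollification, for continuous functions $f$ with $Df$ bounded. We begin with Carleman's classical observation.

\begin{lemma}\label{lem:carleman}
A continuous $f:\PP\to\C$ with $|Df|\le C\,1_Q|f|$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
Write $Df=gf$ with $g$ bounded and supported in $Q$. Then $e^{-Tg}f$ is entire and bounded, hence constant.
\end{proof}

\subsection{The lift}
The universal cover $W$ of $M$ is $\mathbb{CP}^1$, $\C$ or the unit disc. We regard it as a subset of $\mathbb{CP}^1$ with coordinate $x=U_1/U_2$, and pull $V$ back to it. Let $\widehat W\subset\C^2\setminus0$ be the preimage of $W$. We construct a continuous map $N:\C\times\C^2\to\C^2$ with these properties:
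\begin{enumerate}
\item[(a)] $N(z,\lambda U)=\lambda N(z,U)$ for $\lambda\in\C$, and $N=0$ outside $Q\times\widehat W$;
\item[(b)] on $\C\times\widehat W$ the field $N$ is smooth and projects to $V$;
\item[(c)] $\delta:=\det(N(z,U),U')+\det(U,N(z,U'))$ satisfies $|\delta|\le C|\det(U,U')|$.
\end{enumerate}

\emph{Positive genus.} In the coordinate $x$, the field $V$ is a complex function $v(z,x)$, which we extend by zero to all $x\in\C$. It is bounded and Lipschitz in $x$, uniformly in $z$. For the torus this follows from periodicity. For the disc, $V$ and its covariant derivative are bounded in the hyperbolic metric, whose Christoffel symbols are $O((1-|x|)^{-1})$. Hence $|v|\le C(1-|x|)$ and $|d_xv|\le C$. Put
\[
N(z,U)=\bigl(U_2\,v(z,U_1/U_2),\,0\bigr),
\]
with $N=0$ if $U_2=0$. If $U_2U_2'=0$ then $\delta=0$. Otherwise $\delta=U_2U_2'(v(z,x)-v(z,x'))$ and $\det(U,U')=U_2U_2'(x-x')$, which gives (c).

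\emph{The sphere.} By scaling and Moser's theorem we may take $\omega$ to be the Fubini--Study form with $\hbar=2\pi$. Its pullback to $\C^2\setminus0$ is $d\alpha$, where the real $1$-form $\alpha$ is defined by
\[
\vartheta:=\frac{\bar U_1\,dU_1+\bar U_2\,dU_2}{|U|^2}=d\log|U|+i\alpha .
\]
Let $N$ be the unique lift of $V$ with
\begin{equation}\label{eq:lift}
\vartheta(N)=iF-G,
\end{equation}
and put $N(z,0)=0$. Then (a) and (b) are clear. By homogeneity it suffices to check (c) for unit vectors whose Hermitian product is real and nonnegative. For these $|U-U'|\le\sqrt2\,|\det(U,U')|$, while $\delta$ is smooth and vanishes when $U=U'$.

\subsection{Solutions}
A \emph{solution} is a continuous map $U:\PP\to\C^2$ with $DU=N(z,U)$ on $\C$. Where $U\in\widehat W$, it is smooth and its projection solves \eqref{eq:CR}. For two solutions $D\det(U,U')=\delta$, so (c) and Lemma \ref{lem:carleman} show that
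\begin{equation}\label{eq:det}
\det(U,U')\text{ vanishes either everywhere or nowhere.}
\end{equation}
The next lemma is the only place where the bound $L^+(\gamma)<\hbar$ is used.

\begin{lemma}\label{lem:zero}
A solution with $U(\infty)=0$ is identically zero.
\end{lemma}

\begin{proof}
In positive genus $U_2$ is holomorphic, hence zero. Then $N(z,U)=0$, and $U_1$ is zero for the same reason.

For the sphere put $\ell=\log|U|$. Where $U\ne0$, the real and imaginary parts of \eqref{eq:lift} read $\ell_t-\alpha(U_s)=-G$ and $\ell_s+\alpha(U_t)=F$, subscripts denoting derivatives. If $\tilde u(z)=(z,[U(z)])$, this says that
\[
U^*\alpha-\tilde u^*A=\ell_t\,ds-\ell_s\,dt .
\]
Applying $d$ and using \eqref{eq:tau} and \eqref{eq:positive}, we get $\Delta\ell=(\tilde u^*\Theta_0)(\partial_t,\partial_s)\ge-\tau$. Let $\varphi=\frac1{2\pi}\log|z|*\tau$, so that $\Delta\varphi=\tau$. Then $\ell+\varphi:\C\to[-\infty,\infty)$ is continuous, and subharmonic where it is finite. Since $U$ is holomorphic near $\infty$ and vanishes at that point,
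\[
\ell+\varphi\le\Bigl(\frac{L^+(\gamma)}{2\pi}-1\Bigr)\log|z|+C\longrightarrow-\infty\qquad(z\to\infty).
\]
By the maximum principle $\ell\equiv-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:foliation}]
\emph{Existence.} On $C^0(\PP,\C^2)$ consider
\[
\Phi(U)=U-T\bigl(N(\cdot,U)\bigr).
\]
By Liouville's theorem, $U$ is a solution with $U(\infty)=w$ exactly when $\Phi(U)$ is the constant $w$. The map $\Phi$ is an odd compact perturbation of the identity, and by Lemma \ref{lem:zero} it vanishes only at $0$. By Borsuk's theorem its image contains a neighborhood of $0$. Being homogeneous, $\Phi$ is onto. So there is a solution for every $w\in\C^2$.

\emph{Uniqueness.} Let $U$ be a solution with $U(\infty)=w\in\widehat W$. Apply \eqref{eq:det} to $U$ and a solution whose value at $\infty$ is linearly independent of $w$; this shows that $U$ has no zeros. Each nonzero vector outside $\widehat W$ is a constant solution, so by \eqref{eq:det} again $U$ takes values in $\widehat W$, and is smooth. If $U'$ is another solution with $U'(\infty)=w$, then \eqref{eq:det} gives $U'=\lambda U$ for a function $\lambda$. By (a), $D\lambda=0$, so $\lambda\equiv1$. We denote the solution by $U^w$.

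\emph{Smooth dependence.} Let $U=U^w$, and let $\xi\in C^1(\PP,\C^2)$ solve the linearized equation $D\xi=d_UN(z,U)\xi$. Apply (c) to $U$ and $U+\epsilon\xi$, divide by $\epsilon$, and let $\epsilon\to0$. This gives $|D\det(U,\xi)|\le C\,1_Q|\det(U,\xi)|$, so that
\begin{equation}\label{eq:lin}
\det(U,\xi)\text{ vanishes either everywhere or nowhere.}
\end{equation}
If $\xi(\infty)=0$, it follows that $\xi=\lambda U$. Differentiating (a) gives $d_UN(z,U)(\lambda U)=\lambda N(z,U)$, so $D\lambda=0$ and $\xi=0$.

Now for each $k\ge1$, $\Phi$ is a smooth map near $U$ in $C^k(\PP,\C^2)$. Its derivative at $U$ is a compact perturbation of the identity. We have just seen that it is injective, so it is invertible. By the implicit function theorem and uniqueness, $U^w(z)$ is smooth in $(z,w)\in\PP\times\widehat W$ and depends continuously on $\Gamma$ in $C^\infty_{loc}$.

\emph{The diffeomorphisms.} Since $U^{\lambda w}=\lambda U^w$, the formula $\psi_z([w])=[U^w(z)]$ defines smooth maps $W\to W$ with $\psi_\infty=\id$, whose orbits solve \eqref{eq:CR}. The derivative of $U^w$ in a direction $\eta\notin\C w$ solves the linearized equation and equals $\eta$ at $\infty$. By \eqref{eq:lin} it is nowhere proportional to $U^w$. So each $\psi_z$ is a local diffeomorphism.

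In positive genus, the solutions $u:\PP\to W$ of \eqref{eq:CR} correspond to the solutions $U=(u,1)$, and so are determined by $u(\infty)$. Deck transformations are holomorphic and preserve $V$, so they permute these solutions. Hence they commute with $\psi_z$, which therefore descends to $M$. In every genus, $\psi_z$ is now a local diffeomorphism of $M$ homotopic to $\psi_\infty=\id$. It is a covering of degree one, that is, a diffeomorphism.
\end{proof}

\end{document}
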